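\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\ML}{\textup{\tiny ML}}
\newcommand{\EI}{\mathrm{EI}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\defeq}{\coloneqq}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\title{Global Convergence of Expected Improvement with Maximum Likelihood
Parameter Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

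\begin{document}
\maketitle

\begin{abstract}
Efficient global optimisation (EGO) minimises a deterministic function by
maximising expected improvement under a Gaussian process model that is refitted
by maximum likelihood after every evaluation. Although the algorithm is widely
used, it is known to fail on some functions, and the available convergence
theorems apply only after its scale parameter has been fixed or inflated or
exploration steps have been added. This article determines when the unmodified
algorithm converges for functions with non-degenerate critical points. Over the
class of Sobolev kernels of smoothness $\nu$ on a $d$-dimensional box, with
length-scales estimated in a compact set, convergence is guaranteed if and only
if $\nu>\max\{2,(d-1)/2\}$. In this range the error after $N$ evaluations is at
most $\exp(-cN^{1+2\nu/d})$ and the evaluation points fill the domain at the
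optimal rate. This covers the Mat\'ern-$5/2$ kernel in up to five dimensions.
For every kernel with $\nu\le2$, such as the Mat\'ern-$3/2$ kernel, the
algorithm fails on an open set of functions. The proofs combine the expression of
the maximum likelihood estimate as the norm of an interpolant with local counting
arguments from greedy approximation.
\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this article is the minimisation of a \emph{deterministic}
function $f\colon\Omega\to\R$ on $\Omega=[-1,1]^d$ from a small number of exact
evaluations. A standard method for this task is the \emph{efficient global
optimisation} (EGO) algorithm of \citet{Jones1998}. It fits a Gaussian process
(GP) to the available evaluations by maximum likelihood, evaluates $f$ where the
expected improvement over the best observed value is largest, and repeats. The
algorithm and its descendants are in routine use in engineering design and
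machine learning, often with a Mat\'ern kernel of smoothness $\nu=5/2$
\citep{Snoek2012}.

Whether EGO finds the minimum has remained poorly understood. If the parameters
of the GP are fixed in advance, expected improvement converges for every function
in the reproducing kernel Hilbert space (RKHS) of a Mat\'ern kernel
\citep{VazquezBect2010}, and does so at the minimax rate
\citep{VazquezPetit2026}. If they are estimated by maximum likelihood,
\citet{Bull2011} showed that there are smooth functions for which it never
converges. As Bull points out, his examples are highly atypical for the model,
because they are constant on open sets. This leaves open whether the failure is
an artefact of such degeneracy or a property of the algorithm on ordinary
functions. To the best of our knowledge, EGO has not been proved to converge on
any generic class of functions.

We show that both answers occur and locate the boundary between them. Our
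starting point is the main idea of \citet{Karvonen2020}, who studied
approximation and integration: the maximum likelihood estimate of the scale
parameter is $n^{-1/2}$ times the norm of the minimum-norm interpolant to the $n$
observations, and so the fitted model is overconfident by a factor of at most
order $n^{1/2}$. For optimisation this means that unexplored regions are
penalised by a factor of about $\e^{-Cn}$, which is severe but finite. The
algorithm leaves a local minimum if it can drive the expected improvement near
that minimum below this level. We prove that for $\nu>\max\{2,(d-1)/2\}$ it
always does, provided that the critical points of $f$ are non-degenerate, and
that the error then decays faster than exponentially. Neither inequality can be
relaxed within the class of Sobolev kernels.

Section~\ref{sec:contributions} describes the results more fully.
Section~\ref{sec:rkhs} contains estimates that are valid for all functions in the
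RKHS, Section~\ref{sec:morse} the convergence theorem, and
Section~\ref{sec:failure} the matching negative results. Limitations are
discussed in Section~\ref{sec:conclusion}, and the longer proofs are collected in
Appendix~\ref{sec:proofs}.

\section{Background}\label{sec:background}

In this section we define the algorithm, review what is known about it, and
summarise our results.

\subsection{Gaussian Process Regression}

The function $f$ is modelled as a GP with covariance $\sigma^2K_\theta$ and an
unknown constant mean, which is given a flat prior. Here $\sigma>0$ is the
\emph{scale parameter} and $\theta\in\Theta$ collects the other parameters,
typically length-scales. Given the vector $f_X$ of values of $f$ on a non-empty
finite set $X\subset\Omega$, the conditional distribution at $x$ is Gaussian with
mean $s_X^\theta(x)$ and standard deviation $\sigma P_X^\theta(x)$, where
\begin{equation}\label{eq:kriging}
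\begin{split}
 s_X^\theta(x)&=\hat c+\mathbf k(x)^\T\mathbf K^{-1}(f_X-\hat c\mathbf 1),
 \qquad
 \hat c=\frac{\mathbf 1^\T\mathbf K^{-1}f_X}{\mathbf 1^\T\mathbf K^{-1}\mathbf 1},\\
 P_X^\theta(x)^2&=K_\theta(x,x)-\mathbf k(x)^\T\mathbf K^{-1}\mathbf k(x)
 +\frac{(1-\mathbf 1^\T\mathbf K^{-1}\mathbf k(x))^2}
       {\mathbf 1^\T\mathbf K^{-1}\mathbf 1},
\end{split}
\end{equation}
with $\mathbf K=(K_\theta(z,z'))_{z,z'\in X}$ and
$\mathbf k(x)=(K_\theta(x,z))_{z\in X}$. These are the ordinary kriging equations
used by \citet{Jones1998} and \citet{Bull2011}.

\subsection{Expected Improvement}

Let $X_n=\{x_1,\ldots,x_n\}$ be the first $n$ evaluation points, and let
\[
 y_n\defeq\min_{i\le n}f(x_i)\qquad\text{and}\qquad
 r_n\defeq y_n-\min_{x\in\Omega}f(x)
\]
be the best observed value and the \emph{error}. The initial design $X_{n_0}$ is
arbitrary, except that we always assume that $f$ is not constant on it. At step
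$n\ge n_0$ one selects parameters $\theta_n\in\Theta$ and $\sigma_n>0$, writes
$s_n\defeq s_{X_n}^{\theta_n}$ and $P_n\defeq P_{X_n}^{\theta_n}$, and chooses
\begin{equation}\label{eq:EI}
 x_{n+1}\in\argmax_{x\in\Omega}\EI_n(x),\qquad
 \EI_n(x)\defeq\rho\big(y_n-s_n(x),\,\sigma_nP_n(x)\big).
\end{equation}
Here $\rho(w,s)\defeq\mathbb E[(w+s\xi)_+]$ for a standard normal variable $\xi$.
We call any sequence produced in this way a \emph{run}, with ties broken
arbitrarily, and put $E_n\defeq\max_{x\in\Omega}\EI_n(x)$.

The function $\rho$ is non-decreasing in both arguments. For $s>0$ it equals
$s\tau(w/s)$, where $\tau(z)=z\Phi(z)+\varphi(z)$ and $\Phi$ and $\varphi$ are
the standard normal distribution function and density. We use the elementary
bounds
\begin{equation}\label{eq:rho}
 w_+\le\rho(w,s)\le w_++s\qquad\text{and}\qquad
 c\,\e^{-z^2}\le\tau(-z)\le\e^{-z^2/2}\quad(z\ge0).
\end{equation}

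\subsection{Parameter Estimation}

For given $\theta$, the likelihood is maximised by the mean $\hat c$ and the scale
\begin{equation}\label{eq:MLE-def}
 \sigma_\ML(\theta,X_n)=
 \sqrt{\frac{(f_{X_n}-\hat c\mathbf 1)^\T\mathbf K^{-1}(f_{X_n}-\hat c\mathbf 1)}{n}}.
\end{equation}
By a \emph{run of EGO} we mean a run with $\sigma_n=\sigma_\ML(\theta_n,X_n)$.
Following \citet{Bull2011}, we confine $\theta_n$ to a compact set $\Theta$ and
assume nothing else about it. The results therefore cover joint maximum
likelihood estimation of $(\sigma,\theta)$ over $(0,\infty)\times\Theta$, as well
as estimates of $\theta$ obtained by local likelihood maximisation or
cross-validation.

\subsection{Prior Work on Expected Improvement}\label{sec:prior}

For fixed parameters and a class of kernels that includes the Mat\'erns,
\citet{VazquezBect2010} proved that $r_n\to0$ for every $f$ in the RKHS.
\citet{Bull2011} obtained the rate $n^{-\min\{\nu,1\}/d}$, up to logarithms, and
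showed that the minimax rate is $n^{-\nu/d}$. The gap was recently closed by
\citet{VazquezPetit2026}, who proved that $r_n=O(n^{-\nu/d})$ for all $\nu>0$ when
the covariance parameters do not depend on the data. \citet{Wang2026} study the
cumulative regret of a version of the algorithm with a nugget. For the Gaussian
kernel, \citet{Yarotsky2013a} gave smooth functions for which expected improvement
fails even with fixed parameters.

Much faster rates are known in some special settings. \citet{Yarotsky2013b}
proved exponential convergence for univariate analytic functions and the Gaussian
kernel, and \citet{VazquezPetit2026} obtained the rate $\exp(-cn^{1/d}\log n)$ in
the RKHS of that kernel. Under conditions on the behaviour of $f$ near its
minimum, \citet{deFreitas2012} and \citet{Kawaguchi2015} designed other GP
algorithms that converge at exponential or nearly exponential rates. For expected
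improvement with a kernel of finite smoothness we know of only polynomial rates.

For estimated parameters, \citet{Locatelli1997} gave an example of failure with a
Brownian motion prior, and \citet[Theorem~3]{Bull2011} gave examples for every
finite $\nu$. Convergence has been recovered by changing the algorithm.
\citet[Theorems~4 and~5]{Bull2011} multiplies $\sigma_\ML$ by $n^{1/2}$ or inserts
random evaluations, and \citet{Chen2024} use a hyperprior that depends on the
sample size. \citet[Section~3.4]{Bull2011} also notes that it is unclear whether
expected improvement produces well-spread points without such modifications.

\subsection{Our Contributions}\label{sec:contributions}

Let the kernels $K_\theta$ be Sobolev kernels of smoothness $\nu$, such as
Mat\'ern kernels (Assumption~\ref{ass:kernel}), and let $f$ belong to their RKHS.

\paragraph{Convergence.}
Suppose that $\nu>\max\{2,(d-1)/2\}$ and that $f$ is a Morse function on $\Omega$.
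Such functions form an open and dense subset of the RKHS.
Theorem~\ref{thm:main} shows that \emph{every} run of EGO satisfies
\begin{equation}\label{eq:summary}
 r_N\le\exp\big(-cN^{1+2\nu/d}\big)\qquad\text{and}\qquad
 \sup_{x\in\Omega}\dist(x,X_N)\le CN^{-1/d}
\end{equation}
for all large $N$. The algorithm thus converges superexponentially while
exploring the whole domain at the best possible rate. The theorem also applies to
a fixed or inflated scale parameter. If $\sigma_n\asymp1$ and $\nu>2$, it gives
$r_N\le\exp(-cN^{2\nu/d})$ in every dimension, in place of the polynomial
worst-case rate.

\paragraph{Failure.}
If $\nu\le2$, then for every kernel and every initial design there is an open set
of functions, containing Morse polynomials, on which EGO fails
(Theorem~\ref{thm:rough}). Here failure has nothing to do with degeneracy. If
$\nu>2$ and $d\ge2\nu+1$, then EGO fails for some stationary Sobolev kernel, Morse
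function, and initial design (Theorem~\ref{thm:high}). Together with
\eqref{eq:summary}, this gives the characterisation in Corollary~\ref{cor:iff}.

\medskip
As a by-product, Proposition~\ref{prop:worst} extends the rate $N^{-\nu/d}$ of
\citet{VazquezPetit2026} to Bull's modified algorithm with estimated parameters.

\subsection{Notation}

The coordinates of $x\in\R^d$ are $x^{(1)},\ldots,x^{(d)}$, its Euclidean norm is
$\|x\|$, and $e_1,\ldots,e_d$ are the standard unit vectors. We write
$w_+=\max\{w,0\}$ and $w_-=\max\{-w,0\}$. The \emph{fill-distance} of $X_n$ is
$h_n\defeq\sup_{x\in\Omega}\dist(x,X_n)$; a comparison of volumes shows that
$h_n\ge cn^{-1/d}$. The letters $c$ and $C$ stand for positive constants that may
change from line to line, and $a\asymp a'$ means that $ca'\le a\le Ca'$. Unless
stated otherwise, constants may depend on the kernels, $f$, the initial design,
and the bounds in \eqref{eq:scale} below. They never depend on $n$, on the
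sequence $(\theta_n)$, or on how ties are broken.

\section{Optimisation of Functions in the RKHS}\label{sec:rkhs}

This section contains the estimates that require nothing of $f$ beyond membership
of the RKHS. They hold for all $\nu>0$ and $d\ge1$.

\subsection{Sobolev Kernels and Interpolation}

Let $\alpha\defeq\nu+d/2$. The Sobolev space $W_2^\alpha(\R^d)$ consists of the
functions for which $\int(1+\|\xi\|^2)^\alpha|\widehat g(\xi)|^2\,\mathrm d\xi$,
the squared norm, is finite. Let $H$ be the space of their restrictions to
$\Omega$, where $\|g\|_H$ is the least norm of an extension of $g$. This is an RKHS
of continuous functions, and we denote by $k_x\in H$ the representer of evaluation
at $x$. The map $x\mapsto k_x$ is continuous. If $\nu>2$, then $H$ is compactly
embedded in $C^2(\Omega)$. The following assumption is in force throughout, as is
the assumption that $f\in H$.

\begin{assumption}\label{ass:kernel}
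The set $\Theta$ is a compact box or a single point, and
$K_\theta(\cdot,x)=T_\theta k_x$, where $T_\theta$ is a bounded, self-adjoint,
positive, and boundedly invertible operator on $H$. The map
$\theta\mapsto T_\theta$ is infinitely differentiable in the operator norm.
\end{assumption}

We then call $(K_\theta)$ a \emph{Sobolev family of smoothness $\nu$}. For a single
kernel the assumption says only that its RKHS is norm-equivalent to $H$. It is
satisfied by the Mat\'ern kernels of smoothness $\nu$ with length-scales in a
compact box $\Theta\subset(0,\infty)^d$. Indeed, $H$ is isometric to a closed
subspace of $W_2^\alpha(\R^d)$, and $T_\theta$ is the compression to this subspace
of a Fourier multiplier with symbol proportional to
\[
 \theta^{(1)}\cdots\theta^{(d)}\,(1+\|\xi\|^2)^\alpha
 \Big(2\nu+\sum_{i=1}^d(\theta^{(i)}\xi^{(i)})^2\Big)^{-\alpha}.
\]
This symbol is bounded above and below, and each of its derivatives in $\theta$ is
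bounded. See \citet[Chapter~10]{Wendland2005} for background.

Let $\|\cdot\|_\theta$ be the RKHS norm of $K_\theta$. Because the mean is unknown,
the relevant quantity is the Hilbertian seminorm
$|g|_\theta\defeq\min_{c\in\R}\|g-c\|_\theta$. The usual variational description
of kriging, applied to functions modulo constants, reads
\begin{equation}\label{eq:variational}
 s_X^\theta=\argmin\big\{|g|_\theta:g|_X=f|_X\big\},\qquad
 P_X^\theta(x)=\sup\big\{|g(x)|:|g|_\theta\le1,\ g|_X=0\big\},
\end{equation}
where $g$ ranges over $H$. In particular, $s_X^\theta$ is orthogonal to every
function that vanishes on $X$, so that
\begin{equation}\label{eq:pythagoras}
 |s_{X'}^\theta|_\theta^2=|s_X^\theta|_\theta^2+|s_{X'}^\theta-s_X^\theta|_\theta^2
 \le|f|_\theta^2\qquad\text{for }X\subset X'.
\end{equation}
With $B\defeq\max\{1,\sup_\theta|f|_\theta\}$ we also obtain
\begin{equation}\label{eq:error}
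 |s_n|_{\theta_n}\le B,\qquad|f-s_n|_{\theta_n}\le B,\qquad
 |f(x)-s_n(x)|\le BP_n(x).
\end{equation}

It is convenient to have a version of $P_X^\theta$ that does not depend on
$\theta$. Let
\[
 Q_X(x)\defeq\dist_H\big(k_x,\spn\{k_z:z\in X\}\big)
 =\sup\big\{|g(x)|:\|g\|_H\le1,\ g|_X=0\big\}
\]
and $Q_n\defeq Q_{X_n}$. This function is bounded and decreases as $X$ grows. If
$g$ has a zero in $\Omega$, then $|c|\le C\|g-c\|_H$ for every constant $c$, and
hence $|g|_\theta\asymp\|g\|_H$ uniformly in $\theta$. For non-empty $X$ it follows
that
\begin{equation}\label{eq:PQ}
 P_X^\theta(x)\asymp Q_X(x)\ge c\,\dist(x,X)^\nu,
\end{equation}
with constants that depend only on the kernels. The last inequality is the
standard one obtained from a bump function of height one and radius
$\delta=\dist(x,X)$, whose norm is at most $C\delta^{-\nu}$
\citep{DeMarchiSchaback2010,Karvonen2020}. Thus $\EI_n$ is positive outside $X_n$
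and zero on $X_n$, and the points of a run are distinct.

\subsection{Maximum Likelihood Estimation and Expected Improvement}

The numerator in \eqref{eq:MLE-def} is the square of the minimum in
\eqref{eq:variational}, and so
\begin{equation}\label{eq:MLE}
 \sigma_\ML(\theta,X_n)=n^{-1/2}\,|s_{X_n}^\theta|_\theta.
\end{equation}
The following consequence is, for a zero-mean model with fixed $\theta$,
Proposition~3.1 of \citet{Karvonen2020}. The upper bound also appears in
\citet[Section~3.3]{Bull2011}.

\begin{proposition}[Order of the MLE]\label{prop:MLE}
There are $c,C>0$, which depend only on the kernels, such that
\[
 c\,n^{-1/2}\max_{i,j\le n_0}|f(x_i)-f(x_j)|\le\sigma_\ML(\theta,X_n)
 \le C\,n^{-1/2}\|f\|_H
\]
for all $\theta\in\Theta$ and $n\ge n_0$.
\end{proposition}

\begin{proof}
The interpolant $s=s_{X_n}^\theta$ satisfies
$|s|_\theta\le|f|_\theta\le C\|f\|_H$ and
$|f(x_i)-f(x_j)|=|s(x_i)-s(x_j)|\le C|s|_\theta$. Now use \eqref{eq:MLE}.
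\end{proof}

To treat several algorithms at once we consider runs for which
\begin{equation}\label{eq:scale}
 \sigma_n\asymp n^{-b}\qquad\text{for some }b\in[0,1/2].
\end{equation}
EGO has $b=1/2$. A fixed scale parameter and Bull's estimate $n^{1/2}\sigma_\ML$
both have $b=0$. For the point selected at step $n$ we abbreviate
\begin{equation}\label{eq:wpa}
 w_n\defeq y_n-s_n(x_{n+1}),\qquad p_n\defeq P_n(x_{n+1}),\qquad
 a_n\defeq(w_n)_++\sigma_np_n,
\end{equation}
so that $E_n=\rho(w_n,\sigma_np_n)\le a_n$. The next lemma translates
overconfidence into bounds on expected improvement. Its first claim is a variant
of Lemma~8 of \citet{Bull2011}.

\begin{lemma}\label{lem:EI}
Every run that satisfies \eqref{eq:scale} has the following properties:
\begin{enumerate}
\item[(i)] $r_n\le\exp(C\sigma_n^{-2})E_n$;
\item[(ii)] $E_n\ge\exp(-C\sigma_n^{-2}h_n^{-2\nu})$;
\item[(iii)] if $E_n\ge\e^{-L}$ for some $L\ge1$, then
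$(w_n)_-\le C\sigma_n\sqrt L\,p_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\sigma_n$, $P_n$, $h_n$, and $|y_n-s_n|$ are bounded. At a minimiser
$x^*$ of $f$ we have $y_n-s_n(x^*)\ge r_n-BP_n(x^*)$. If $BP_n(x^*)\le r_n/2$, then
$E_n\ge r_n/2$. Otherwise $E_n\ge\sigma_n(r_n/(2B))\tau(-B/\sigma_n)$, and (i)
follows from \eqref{eq:rho}. At a point farthest from $X_n$, \eqref{eq:PQ} gives
$\EI_n\ge\rho(-C,c\sigma_nh_n^\nu)$, and (ii) again follows from \eqref{eq:rho}.
Finally, if $w_n<0$, then $\e^{-L}\le E_n\le C\exp(-w_n^2/(2\sigma_n^2p_n^2))$,
which gives (iii).
\end{proof}

\subsection{Counting Estimates}\label{sec:counting}

For $S\subset\Omega$ and $\eta>0$, let $\cN(S,\eta)$ be the largest length of a
sequence $z_1,\ldots,z_m\in S$ such that
\[
 Q_{\{z_1,\ldots,z_{j-1}\}}(z_j)\ge\eta\qquad\text{for }j=1,\ldots,m.
\]
This property passes to subsequences. Hence $\cN(\cdot,\eta)$ is subadditive, and a
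run has at most $\cN(S,\eta)$ steps with $x_{n+1}\in S$ and $Q_n(x_{n+1})\ge\eta$.
For $S=\Omega$ the next lemma is known \citep{VazquezPetit2026}; see also
\citet{DeVore2013} and \citet{Wenzel2023}. We need its dependence on the size of
$S$, which we obtain by localising their determinant argument. The two lemmas of
this section are proved in Appendix~\ref{sec:proofs}.

\begin{lemma}[Local counting]\label{lem:packing}
If $S\subset\Omega$ is contained in a ball of radius $R>0$, then
\begin{equation}\label{eq:packing}
 \cN(S,\eta)\le C\big(R^d\eta^{-d/\nu}+\log(2+1/R)\big).
\end{equation}
If moreover $\eta\le1$ and $R\le\eta^\lambda$ for some $\lambda>1/\nu$, then
$\cN(S,\eta)\le C_\lambda$. The constants depend only on $\nu$, $d$, and $\lambda$.
\end{lemma}

The second lemma bounds $a_n$ along an arbitrary subsequence of steps. The trivial
bound $\delta_j\le C$ would cost a factor of $n^{1/2}$ for EGO. The lemma shows
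that the full cost is rarely incurred, even if $\theta_n$ changes at every step.

\begin{lemma}[Comparison of steps]\label{lem:twostep}
Consider steps $n_1<\cdots<n_J$ of a run, where $n_1\ge n_0$. Put
$z_j\defeq x_{n_j+1}$ and, for $j\ge2$, $u_j\defeq Q_{n_{j-1}}(z_j)$. Then
\begin{equation}\label{eq:parity}
 \#\{j\ge2:z_j\in S,\ u_j\ge\eta\}\le2\,\cN(S,\eta)
\end{equation}
for all $S\subset\Omega$ and $\eta>0$. Furthermore, there are $\delta_j\in[0,B]$
such that
\begin{equation}\label{eq:twostep}
 a_{n_j}\le C\,(\delta_j+\sigma_{n_{j-1}}+\sigma_{n_j})(u_{j-1}+u_j)
 \qquad\text{for }j\ge3
\end{equation}
and $\sum_j\delta_j^{\,2+\varepsilon}\le C_\varepsilon$ for every $\varepsilon>0$.
The constants do not depend on the chosen steps.
\end{lemma}

These estimates already give the minimax rate for Bull's modified algorithm, and
thereby improve Theorem~4 of \citet{Bull2011} for $\nu>1$.

\begin{proposition}[Polynomial rate with estimated parameters]\label{prop:worst}
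Every run with $\sigma_n\asymp1$ satisfies $r_N\le CN^{-\nu/d}$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:twostep} to the steps $N,\ldots,2N-1$. By \eqref{eq:packing},
if $\eta$ is a sufficiently large multiple of $N^{-\nu/d}$, then
$2\cN(\Omega,\eta)\le N/4$ for large $N$. So there is $j\ge3$ with
$u_{j-1},u_j<\eta$. Lemma~\ref{lem:EI}(i) and \eqref{eq:twostep} give
$r_{2N}\le r_{n_j}\le Ca_{n_j}\le C\eta$.
\end{proof}

\section{Smooth Kernels and Morse Functions}\label{sec:morse}

In this section we prove that EGO converges when the kernel is sufficiently smooth
and the critical points of $f$ are non-degenerate.

\subsection{Morse Functions on a Box}

For $f\in C^2(\Omega)$ define
\begin{equation}\label{eq:G}
 G(x)\defeq\max_{1\le i\le d}\min\big\{|\partial_if(x)|,\,1-|x^{(i)}|\big\}
 \qquad\text{and}\qquad Z\defeq\{x\in\Omega:G(x)=0\}.
\end{equation}
Call the $i$th coordinate \emph{active} at $z$ if $|z^{(i)}|=1$ and \emph{free}
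otherwise. Thus $Z$ consists of the critical points of the restrictions of $f$ to
the faces of $\Omega$, including the interior and the vertices. We say that $f$ is
a \emph{Morse function} if at every $z\in Z$ the Hessian of $f$ in the free
coordinates is invertible and $\partial_if(z)\ne0$ for every active coordinate. A
Morse function can have any finite number of local minima and saddle points, and
its global minima may lie on the boundary. The following facts are classical; a
proof is included in Appendix~\ref{sec:proofs}.

\begin{lemma}\label{lem:morse}
The Morse functions form an open subset of $C^2(\Omega)$. For every
$f\in C^2(\Omega)$, the function $x\mapsto f(x)+v^\T x$ is a Morse function for
almost every $v\in\R^d$. If $f$ is a Morse function, then $Z$ is finite and
\begin{equation}\label{eq:errorbound}
 \dist(x,Z)\le C\,G(x)\qquad\text{for all }x\in\Omega.
\end{equation}
\end{lemma}

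\subsection{Informed and Misinformed Steps}

Let $\nu>2$. By \eqref{eq:error} there is $M\ge1$ that bounds the operator norms of
the Hessians of $s_n$ and $f-s_n$ on $\Omega$ for all $n$. The main difficulty is
that an overconfident model can have the wrong gradient near the points that it
selects. For a step $n$, let $i$ be an index that attains the maximum in
\eqref{eq:G} at $x_{n+1}$. We call the step \emph{misinformed} if
\[
 |\partial_i(f-s_n)(x_{n+1})|>G(x_{n+1})/2>0
\]
and \emph{informed} otherwise. In both cases, maximality of the expected
improvement forces $x_{n+1}$ to be close to $Z$ when the quantities in
\eqref{eq:wpa} are small.

\begin{lemma}[Approximate stationarity]\label{lem:gradient}
Let $\nu>2$ and suppose that \eqref{eq:scale} holds. Then
\begin{align}
 G(x_{n+1})^2&\le C\big((w_n)_-+\sigma_np_n\big)
   &&\text{if step $n$ is informed},\label{eq:informed}\\
 G(x_{n+1})^2&\le C\sigma_n^{-2}a_n
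   &&\text{if step $n$ is misinformed}.\label{eq:misinformed}
\end{align}
\end{lemma}

\begin{proof}
Write $x=x_{n+1}$ and $G=G(x)$, which we may assume to be positive, and drop the
index from $w_n$, $p_n$, $a_n$, and $\sigma_n$. Let $0<t\le G/(2M)$. Both points
$x\pm te_i$ belong to $\Omega$, because $1-|x^{(i)}|\ge G$. For one of them, say
$x'$, Taylor's theorem gives
\begin{equation}\label{eq:taylor}
 y_n-s_n(x')\ge w+|\partial_is_n(x)|\,t-Mt^2/2.
\end{equation}
If the step is informed, then $|\partial_is_n(x)|\ge G/2$. Taking $t=G/(2M)$ yields
$w+G^2/(8M)\le E_n\le w_++\sigma p$, which is \eqref{eq:informed}.

If the step is misinformed, then \eqref{eq:error} and Taylor's theorem for $f-s_n$
give
\[
 BP_n(x')\ge|(f-s_n)(x')|\ge Gt/2-Mt^2/2-Bp\ge Gt/4-Bp.
\]
Suppose that $a\le c_0\sigma^2G^2$ and take $t=40Ba/(\sigma G)$. If the constant
$c_0$ is small enough, then $t\le40Bc_0\sigma G\le G/(2M)$ and
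$Mt^2/2\le800MB^2c_0a\le a$. Consequently $\sigma P_n(x')\ge10a-\sigma p\ge9a$ and,
by \eqref{eq:taylor}, $y_n-s_n(x')\ge w-a$. With $z=w/a\le1$ we get
\[
 \EI_n(x')\ge9a\,\tau\big((z-1)/9\big)\qquad\text{and}\qquad
 \EI_n(x)\le\rho(w,a)=a\,\tau(z).
\]
If $z\le-1/8$, then $(z-1)/9\ge z$. If $-1/8<z\le1$, then convexity of $\tau$ gives
$9\tau((z-1)/9)\ge9(\tau(0)-1/16)>3>\tau(1)\ge\tau(z)$. In both cases
$\EI_n(x')>\EI_n(x)$, which contradicts \eqref{eq:EI}. Therefore
$a>c_0\sigma^2G^2$.
\end{proof}

\subsection{Global Convergence}

We can now state the main result, whose proof is in Appendix~\ref{sec:proofs}.

\begin{theorem}[Global convergence for Morse functions]\label{thm:main}
Let $\nu>2$, $b\in[0,1/2]$, and $b(d-1)<\nu$, and put $\gamma\defeq2b+2\nu/d$.
Suppose that $f\in H$ is a Morse function. Then there are $c,C,N_0>0$ such that
every run with $\sigma_n\asymp n^{-b}$ satisfies, for all $N\ge N_0$,
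\begin{equation}\label{eq:main}
 r_N\le\exp(-cN^\gamma),\qquad h_N\le CN^{-1/d},
\end{equation}
and
\begin{equation}\label{eq:main-EI}
 \exp(-CN^\gamma)\le\min_{n_0\le n\le N}E_n\le\exp(-cN^\gamma).
\end{equation}
In particular, if $\nu>\max\{2,(d-1)/2\}$, these bounds hold with $\gamma=1+2\nu/d$
for every run of EGO.
\end{theorem}

The two conditions on $\nu$ enter as follows. Near a non-degenerate critical
point, $f$ varies by order $R^2$ over a distance $R$, while a small number of
evaluations reduce the conditional standard deviation there to about $R^\nu$. When
$\nu>2$, refinement near critical points is therefore fast. Informed steps
elsewhere occur only where the standard deviation is appreciable, so that their
number is limited by the volume of $\Omega$. By \eqref{eq:twostep} and
\eqref{eq:misinformed}, a misinformed step away from $Z$ typically needs a standard
deviation of order at least $n^{-b}$ before scaling. Moreover, the earlier points
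near it lie on the hypersurface $\{f=s_n\}$. There is room for about
$n^{b(d-1)/\nu}$ such steps, which is negligible if $b(d-1)<\nu$.

EGO is usually stopped as soon as $E_n$ falls below a tolerance $\epsilon$
\citep{Jones1998}. By \eqref{eq:main-EI}, the number of evaluations at which this
happens is of the exact order $(\log(1/\epsilon))^{d/(d+2\nu)}$ as $\epsilon\to0$.
By Lemma~\ref{lem:EI}(i), the error at that time is at most $\epsilon^{1-o(1)}$. The
stopping rule is thus reliable on a logarithmic scale, despite the decay of the
scale estimate.

\section{Failure of Convergence}\label{sec:failure}

This section shows that both conditions on $\nu$ are needed. Whereas
Theorem~\ref{thm:main} depends on $\sigma_\ML$ not being smaller than $n^{-1/2}$, the
failures are caused by its not being larger.

\subsection{Kernels of Smoothness at Most Two}

Let $\mathcal F\defeq H\cap C^2(\Omega)$, normed by the sum of the two norms. The
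device of hiding a deep well in a region that is never visited is that of
\citet[Theorem~3]{Bull2011}. What is new is that for $\nu\le2$ no flat region is
needed, because any interior minimum is enough to trap the algorithm.

\begin{theorem}[Failure on an open set]\label{thm:rough}
Let $\nu\le2$ and consider any Sobolev family of smoothness $\nu$.
\begin{enumerate}
\item[(i)] If $f\in\mathcal F$ has a global minimiser in the interior of $\Omega$,
then $f(x_n)-y_n\to0$ for every run of EGO. In particular, the evaluation points
are not dense in $\Omega$.
\item[(ii)] For every initial design with at least two points there is an open set
$\mathcal U\subset\mathcal F$, which contains Morse polynomials, such that
$\inf_nr_n\ge1$ for every $f\in\mathcal U$ and every run of EGO.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $x^*$ be an interior global minimiser and choose $e\in\{e_1,-e_1\}$ with
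$x^*+e\in\Omega$. The $n+1$ open balls with centres $x^*+4^{-j}e$ and radii
$4^{-j}/2$, $j=0,\ldots,n$, are disjoint, and so one of them does not meet $X_n$.
Let $x$ be its centre and $R=\|x-x^*\|\in[4^{-n},1]$. Then
$P_n(x)\ge cR^\nu\ge cR^2$ by \eqref{eq:PQ}. Since $\nabla f(x^*)=0$,
\[
 s_n(x)-y_n\le f(x)-f(x^*)+BP_n(x)\le CR^2+BP_n(x)\le CP_n(x).
\]
Proposition~\ref{prop:MLE} and \eqref{eq:rho} now give
$E_n\ge c\sigma_n4^{-\nu n}\tau(-C/\sigma_n)\ge\e^{-Cn}$. Lemma~\ref{lem:EI}(iii)
with $L=Cn$ shows that $(w_n)_-\le Cp_n$. By \eqref{eq:error} and \eqref{eq:PQ},
\begin{equation}\label{eq:trapped}
 f(x_{n+1})-y_n\le\Lambda\,Q_n(x_{n+1})\qquad\text{for all }n\ge n_0.
\end{equation}
The constant $\Lambda$ depends only on the kernels, an upper bound on
$\|f\|_{\mathcal F}$, and a lower bound on $\max_{i,j\le n_0}|f(x_i)-f(x_j)|$.
Because $\cN(\Omega,\eta)$ is finite for each $\eta>0$, the right-hand side of
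\eqref{eq:trapped} tends to zero. As $f(x_{n+1})\ge y_{n+1}$, the sequence $f(x_n)$
has the same limit as $y_n$. This is impossible for a dense sequence and a
non-constant $f$, and (i) is proved.

For (ii), take $f_0\in C^\infty(\Omega)$ with $f_0(x_1)=3$, $f_0(x_2)=0$, and
$\min_\Omega f_0<\min_{\partial\Omega}f_0$. There are a bounded open neighbourhood
$\mathcal V\subset\mathcal F$ of $f_0$ and an open ball $U$ centred at $x_1$ with the
following properties: every $f\in\mathcal V$ satisfies \eqref{eq:trapped} with the
same $\Lambda$, and
\[
 f(x)-f(x_2)\ge1>\Lambda\|k_x-k_{x_1}\|_H\qquad\text{for }x\in U\cap\Omega.
\]
Since $y_n\le f(x_2)$ and $Q_n(x)\le\|k_x-k_{x_1}\|_H$, no run for any
$f\in\mathcal V$ selects a point in $U$ after the initial design. Choose a smooth
function $\psi$, supported in $U\setminus X_{n_0}$, such that
$\min_\Omega(f-\psi)\le\min_\Omega f-1$ for all $f\in\mathcal V$. By induction on
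$n$, every run for $f-\psi$ is a run for $f$ with the same observed values. So (ii)
holds for $\mathcal U\defeq\mathcal V-\psi$. This set contains a polynomial, because
it contains the smooth function $f_0-\psi$, and hence a Morse polynomial by
Lemma~\ref{lem:morse}.
\end{proof}

\subsection{High Dimensions}

When $d-1\ge2\nu$, a hypersurface is large enough to hold an entire run. In the
following example the model mistakes a level set of $f$ for the floor of a valley
and never discovers that $f$ slopes across it.

\begin{theorem}[Failure in high dimensions]\label{thm:high}
Let $\nu>2$ and $d\ge2\nu+1$. There are a stationary Sobolev kernel of smoothness
$\nu$, an initial design, and a Morse function $f\in H$ such that
$r_n=r_{n_0}>0$ for all $n\ge n_0$ and every run of EGO.
\end{theorem}

\begin{proof}
Write $x=(x',t)$ with $t=x^{(d)}$ and let $\Sigma\defeq\{x\in\Omega:t=0\}$. Multiply a
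Mat\'ern kernel of smoothness $\nu$ by $\psi*\psi$, where $\psi\ge0$ is a non-zero
smooth radial function supported in the ball of radius $1/8$. The product $\Psi$ is
radial and vanishes outside the ball of radius $1/4$. Its Fourier transform is
comparable to $(1+\|\xi\|^2)^{-\alpha}$, being the convolution of such a function
with a non-zero, non-negative Schwartz function. For $\lambda>0$ the kernel
\[
 K(x,z)\defeq\Psi(x-z)+\lambda\cos(x^{(d)}-z^{(d)})
\]
is thus a Sobolev kernel of smoothness $\nu$, since the second term has rank two and
smooth features. We take $\Theta$ to be a point and denote the seminorm by
$|\cdot|_K$. Let
\[
 m\defeq\lambda'+K(\cdot,e_d)+K(\cdot,-e_d)-K(\cdot,e_d/2)-K(\cdot,-e_d/2),
 \qquad\lambda'\defeq2\lambda(\cos\tfrac12-\cos1).
\]
Then $m(x)-\lambda'(1-\cos t)$ does not depend on $\lambda$ and vanishes for
$|t|\le1/4$. Fix $\lambda$ so large that $m(x)\ge t^2$ on $\Omega$, and note that
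$m=0$ on $\Sigma$. The four kernel coefficients sum to zero, so $m$ is its own
interpolant \eqref{eq:kriging} on every set that contains $\pm e_d$ and $\pm e_d/2$.

\emph{Runs for $m$ stay in $\Sigma$.} Any $n$ points leave a point of $\Sigma$ at
distance at least $cn^{-1/(d-1)}$. By \eqref{eq:PQ} there is $c_1>0$, depending only
on $K$, such that
\[
 p\defeq\max_{x\in\Sigma}P_n(x)\ge c_1n^{-\nu/(d-1)}\ge c_1n^{-1/2}.
\]
Fix $\varepsilon>0$ with $4\varepsilon^2|m|_K\le c_1$. Choose an initial design that
is symmetric under $t\mapsto-t$, contains $0$, $\pm e_d$, and $\pm e_d/2$, lies in
$\{|x^{(1)}|<1\}$, and is so dense that every $g\in H$ that vanishes on it has all
derivatives of order $0$, $1$, and $2$ bounded by $\varepsilon|g|_K$. This is
possible because the embedding $H\subset C^2(\Omega)$ is compact.

Run EGO on $m$ and suppose inductively that $X_n\setminus X_{n_0}\subset\Sigma$. Then
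$s_n=m$, $y_n=0$, $\sigma_n=n^{-1/2}|m|_K$, and $X_n$ is symmetric. If $g$ vanishes on
$X_n$, so do its even and odd parts $g_{\mathrm e}$ and $g_{\mathrm o}$ with respect to
$t$. Reflection preserves the seminorm, so
$|g|_K^2=|g_{\mathrm e}|_K^2+|g_{\mathrm o}|_K^2$. Taylor's theorem gives
\[
 |g_{\mathrm e}(x',t)|\le(p+\varepsilon t^2)|g_{\mathrm e}|_K\qquad\text{and}\qquad
 |g_{\mathrm o}(x',t)|\le\varepsilon|t|\,|g_{\mathrm o}|_K.
\]
By the Cauchy--Schwarz inequality, \eqref{eq:variational}, and $p\le\varepsilon$,
\[
 P_n(x',t)^2\le(p+\varepsilon t^2)^2+\varepsilon^2t^2\le p^2+4\varepsilon^2t^2.
\]
Put $s=\sigma_np$ and $v=t^2/s$. Our choice of $\varepsilon$ ensures that
$4\varepsilon^2\sigma_n\le p$, so that $\sigma_n^2P_n(x',t)^2\le s^2+st^2$ and
\[
 \EI_n(x',t)\le s\,\rho\big(-v,\sqrt{1+v}\big).
\]
Let $z=v/\sqrt{1+v}$. The Mills ratio bound $\varphi(z)\le(1+z)\Phi(-z)$ yields
\[
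 \frac{\mathrm d}{\mathrm dv}\rho\big(-v,\sqrt{1+v}\big)
 =-\Phi(-z)+\frac{\varphi(z)}{2\sqrt{1+v}}
 \le\Phi(-z)\bigg(-1+\frac1{2\sqrt{1+v}}+\frac v{2(1+v)}\bigg)<0.
\]
Hence $\EI_n(x',t)<s\rho(0,1)=\max_\Sigma\EI_n$ for $t\ne0$, and $x_{n+1}\in\Sigma$.

\emph{Construction of $f$.} If $f=m$ on $S\defeq\Sigma\cup X_{n_0}$, then every run
for $f$ is a run for $m$, and so $y_n=0$ for all $n$. Choose a smooth $g_0$ that
vanishes on $S$ and is such that $f_0\defeq m+g_0$ has $\partial_df_0=1$ on $\Sigma$
and $\partial_1f_0\ne0$ on the finite set $X_{n_0}\setminus\Sigma$. The function
\eqref{eq:G} associated with $f_0$ is then positive on a compact neighbourhood $W$ of
$S$ in $\Omega$. Let $\omega$ be a smooth function that is zero near $S$ and one
outside $W$. Put $f(x)\defeq f_0(x)+\omega(x)\zeta^\T x$, where $\zeta\in\R^d$ is
chosen by Lemma~\ref{lem:morse} so that $f_0(x)+\zeta^\T x$ is a Morse function. If
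$\zeta$ is small enough, the set $Z$ of $f$ does not meet $W$, and so $f$ is a Morse
function. Finally, $\min_\Omega f<0$ because $f=0$ and $\partial_df=1$ on $\Sigma$.
\end{proof}

Theorems~\ref{thm:main}, \ref{thm:rough}, and~\ref{thm:high} combine as follows.

\begin{corollary}[Characterisation of convergence]\label{cor:iff}
Let $\nu>0$ and $d\ge1$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\nu>\max\{2,(d-1)/2\}$;
\item[(ii)] $r_n\to0$ for every Sobolev family of smoothness $\nu$, every Morse
function $f\in H\cap C^2(\Omega)$, every initial design on which $f$ is not constant,
and every run of EGO.
\end{enumerate}
\end{corollary}

\section{Conclusion}\label{sec:conclusion}

We have determined the smoothnesses and dimensions for which expected improvement
with maximum likelihood parameter estimates is guaranteed to minimise every Morse
function in the RKHS of a Sobolev kernel. The results separate two kernels that are
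often treated as interchangeable. With the Mat\'ern-$3/2$ kernel EGO fails on an open
set of functions in every dimension, whereas with the Mat\'ern-$5/2$ kernel it
converges superexponentially on an open dense set if $d\le5$. For $\nu>2$ and larger
$d$, Theorem~\ref{thm:main} shows that it suffices to multiply $\sigma_\ML$ by $n^\beta$
for any $\beta\in(1/2-\nu/(d-1),1/2]$.

Some questions remain. The example in Theorem~\ref{thm:high} uses a specially
constructed kernel and a symmetric design. We have not decided whether EGO can fail on
a Morse function for a Mat\'ern kernel with $\nu>2$ and $d\ge2\nu+1$, nor whether it
can fail on an open set in that range. Our constants depend on $f$, as they must in
view of the minimax rate and Bull's examples. We have assumed exact arithmetic, exact
maximisation in \eqref{eq:EI}, and bounded length-scales, and we have not treated
infinitely smooth kernels. Finally, for functions outside the RKHS the maximum
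likelihood estimate decays more slowly than $n^{-1/2}$, or grows, on quasi-uniform
points \citep{Karvonen2020}. Its behaviour on the strongly clustered points of a run
would be the natural next problem.

\appendix

\section{Proofs for Sections~\ref{sec:counting} and~\ref{sec:morse}}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:packing}]
We first approximate the representers locally. Let $\varrho>0$ and
$\ell=\lfloor\nu\rfloor+1$. Split the minimum-norm extension of $g\in H$ as
$g_1+g_2$, where $\widehat g_1$ is supported in $\{\|\xi\|\le1/\varrho\}$ and
$\widehat g_2$ in the complement. By Fourier inversion and the Cauchy--Schwarz
inequality, $|g_2|\le C\varrho^\nu\|g\|_H$ and the derivatives of $g_1$ of order $\ell$
are bounded by $C\varrho^{\nu-\ell}\|g\|_H$. On any ball of radius $\varrho$, the Taylor
polynomial of $g_1$ of degree $\ell-1$ at the centre therefore approximates $g$ to
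within $C\varrho^\nu\|g\|_H$. Its coefficients are $D=\binom{\ell-1+d}{d}$ bounded linear
functionals of $g$. Hence the $k_x$, for $x\in\Omega$ in this ball, lie within
$C\varrho^\nu$ of a subspace of dimension at most $D$. For each integer $l\ge1$ we can
cover $S$ with $l^d$ balls of radius $\sqrt dR/l$. Thus there is a subspace
$V_l\subset H$ with
\[
 \dim V_l\le Dl^d\qquad\text{and}\qquad
 \sup_{x\in S}\dist_H(k_x,V_l)\le C(R/l)^\nu.
\]

Let $z_1,\ldots,z_m$ be a sequence as in the definition of $\cN(S,\eta)$, with
$m>m_0\defeq2D$. Let $\mu_1\ge\cdots\ge\mu_m$ be the eigenvalues of the Gram matrix of
$k_{z_1},\ldots,k_{z_m}$. Each is at most the trace, which is at most $Cm$. For $i>m_0$
take $l=\lfloor(i/m_0)^{1/d}\rfloor$, so that $\dim V_l\le i/2$. By the optimality of the
singular value decomposition,
\[
 \frac i2\,\mu_i\le\sum_{i'>i/2}\mu_{i'}\le\sum_{j=1}^m\dist_H(k_{z_j},V_l)^2
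 \le CmR^{2\nu}i^{-2\nu/d}.
\]
The Gram determinant equals $\prod_jQ_{\{z_1,\ldots,z_{j-1}\}}(z_j)^2$. Therefore
\[
 \eta^{2m}\le\prod_{i=1}^m\mu_i\le C^mm^mR^{2\nu(m-m_0)}(m!)^{-1-2\nu/d},
\]
and $m!\ge(m/\e)^m$ gives
\begin{equation}\label{eq:det}
 \eta\le Cm^{-\nu/d}R^{\nu(1-m_0/m)}.
\end{equation}
If $m\ge m_0\log(2+1/R)$, then $R^{-\nu m_0/m}\le\e^\nu$ and so
$m\le CR^d\eta^{-d/\nu}$. This proves \eqref{eq:packing}. Under the additional
hypotheses, if $m$ is so large that $\lambda\nu(1-m_0/m)\ge1$, then \eqref{eq:det} gives
$\eta\le Cm^{-\nu/d}\eta$, which bounds $m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:twostep}]
The set $X_{n_{j-1}}$ contains $z_1,\ldots,z_{j-2}$. Considering even and odd $j$
separately proves \eqref{eq:parity}. For $j\ge2$ define
\[
 \Delta_j(\theta)\defeq s^\theta_{X_{n_j+1}}-s^\theta_{X_{n_{j-1}}}
 \qquad\text{and}\qquad
 \delta_j\defeq\sup_{\theta\in\Theta}|\Delta_j(\theta)|_\theta\le B.
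\]
Fix $j\ge3$ and write $k=n_{j-1}$ and $n=n_j$. If $k\le i\le l\le n$, the function
$s^{\theta_i}_{X_{l+1}}-s_i$ vanishes on $X_i$, and by \eqref{eq:pythagoras} its seminorm
$|\cdot|_{\theta_i}$ is at most $\delta_j$. Evaluating it at $x_{l+1}$ gives
\begin{equation}\label{eq:innovation}
 |f(x_{l+1})-s_i(x_{l+1})|\le\delta_jP_i(x_{l+1}).
\end{equation}
We use this with $(i,l)=(k,n)$ and $(k,k)$. Since $(y_k-f(x_{k+1}))_+=y_k-y_{k+1}$,
\[
 y_k-f(x_{n+1})-\delta_jP_k(x_{n+1})\le\EI_k(x_{n+1})\le E_k
 \le y_k-y_{k+1}+(\delta_j+\sigma_k)p_k.
\]
Now $y_n\le y_{k+1}$, so that \eqref{eq:innovation} with $(i,l)=(n,n)$ yields
\[
 w_n\le y_{k+1}-f(x_{n+1})+\delta_jp_n
 \le\delta_jP_k(x_{n+1})+(\delta_j+\sigma_k)p_k+\delta_jp_n.
\]
By \eqref{eq:PQ} and the monotonicity of $Q$, both $P_k(x_{n+1})$ and $p_n$ are at most
$Cu_j$, and $p_k\le Cu_{j-1}$. This proves \eqref{eq:twostep}.

It remains to sum the $\delta_j$. Each index $i$ satisfies $n_{j-1}\le i\le n_j$ for at
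most two values of $j$. Because $\Delta_j(\theta)$ has a zero, \eqref{eq:pythagoras} gives
\begin{equation}\label{eq:sumsq}
 \sum_j\|\Delta_j(\theta)\|_H^2\le C\sum_j|\Delta_j(\theta)|_\theta^2\le2CB^2
 \qquad\text{for every }\theta\in\Theta.
\end{equation}
This finishes the proof if $\Theta$ is a point. Otherwise, let $\pi$ be the orthogonal
projection of $H$ onto $V=\spn\{k_z-k_{z'}:z,z'\in X\}$, which annihilates constants. The
kernel coefficients in \eqref{eq:kriging} sum to zero, and so for $X\ni x_1$ the
interpolation conditions give
\[
 s_X^\theta=T_\theta v_\theta+f(x_1)-(T_\theta v_\theta)(x_1),\qquad
 v_\theta=(\pi T_\theta|_V)^{-1}\pi f.
\]
The inverse has norm at most $\|T_\theta^{-1}\|$. Hence every derivative of
$\theta\mapsto s_X^\theta\in H$ is bounded uniformly in $X$, and the same is true of the
$\Delta_j$. On a box $\Theta$ of dimension $q$, the Gagliardo--Nirenberg inequality
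\citep{Nirenberg1959} states that
\[
 \sup_\Theta|u|\le C\,\|u\|_{L^2(\Theta)}^{1-q/(2l)}\,\|u\|_{W_2^l(\Theta)}^{q/(2l)}
\]
for integers $l>q/2$. Apply it to $u(\theta)=\langle\Delta_j(\theta),g\rangle_H$ for unit
vectors $g\in H$, with $l$ so large that $2/(1-q/(2l))\le2+\varepsilon$. Since
$\delta_j\le B$, we obtain
$\delta_j^{2+\varepsilon}\le C_\varepsilon\int_\Theta\|\Delta_j(\theta)\|_H^2\,\mathrm d\theta$.
Summing over $j$ and using \eqref{eq:sumsq} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:morse}]
Let $f$ be a Morse function and $z\in Z$. Near $z$, the value $G(x)$ is the maximum norm of
the vector with entries $x^{(i)}-z^{(i)}$ for the coordinates that are active at $z$ and
$\partial_if(x)$ for the free ones. The Jacobian of this vector at $z$ is block triangular
and invertible. Thus $G(x)\ge c\|x-z\|$ near $z$. By compactness, $Z$ is finite and
\eqref{eq:errorbound} holds.

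Suppose that $f_k\to f$ in $C^2(\Omega)$ and that $z_k\to z$, where $z_k$ belongs to the set
$Z$ of $f_k$. Then $z$ belongs to the set $Z$ of $f$. For large $k$, a coordinate that is
free at $z$ is free at $z_k$. A coordinate that is active at $z$ has
$\partial_if_k(z_k)\ne0$ and so is active at $z_k$. The non-degeneracy conditions therefore
hold at $z_k$ for large $k$, which proves openness.

Finally, fix a face of $\Omega$. By Sard's theorem applied to the gradient along the face,
for almost every choice of the free components of $v$ all critical points of
$f(x)+v^\T x$ on the face are non-degenerate. They then form a countable set, which does not
depend on the active components of $v$. For almost every choice of the latter, no partial
derivative in an active coordinate vanishes on this set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varepsilon_0\in(0,1]$, to be fixed in Step~2, and put
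\[
 L\defeq\varepsilon_0N^\gamma\qquad\text{and}\qquad
 A\defeq N^{-b}\sqrt L=\sqrt{\varepsilon_0}\,N^{\nu/d}.
\]
Throughout, $N$ is sufficiently large depending on $\varepsilon_0$, so that in particular
$L,A\ge1$, but the constants $c$ and $C$ in Steps~1--4 do not depend on $\varepsilon_0$. We
assume that
\begin{equation}\label{eq:contra}
 E_n>\e^{-L}\qquad\text{for all }n\in[N,2N)
\end{equation}
and reach a contradiction by showing that this interval has fewer than $N$ steps.

\medskip\noindent\emph{Step 1: Small scales.}
Fix $\beta>1$ with $\beta^2<\nu/2$. Let $\mu\defeq2+\nu/d$ and define
\[
 \eta_0\defeq N^{-\mu\beta/(\beta-1)},\qquad\eta_{l+1}\defeq\eta_l^\beta,\qquad
 S_l\defeq\{x\in\Omega:\dist(x,Z)^2\le N^\mu\eta_l\}.
\]
Since $N^\mu\eta_l\le\eta_l^{1/\beta}=\eta_{l+1}^{1/\beta^2}$, the set $S_l$ is covered by
$|Z|$ balls of radius $\eta_{l+1}^\lambda$, where $\lambda=1/(2\beta^2)>1/\nu$. The second
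part of Lemma~\ref{lem:packing} gives
\begin{equation}\label{eq:fine}
 \cN(S_l,\eta_{l+1})\le C\qquad\text{for all }l\ge0.
\end{equation}
Let $l_*$ be the least $l$ with $\eta_l\le\e^{-4L}$. Then $l_*\le C\log N$.

\medskip\noindent\emph{Step 2: Informed steps.}
Let $q_n\defeq Q_n(x_{n+1})\asymp p_n$. By \eqref{eq:errorbound}, \eqref{eq:informed}, and
Lemma~\ref{lem:EI}(iii), every informed step $n\in[N,2N)$ satisfies
\begin{equation}\label{eq:near}
 \dist(x_{n+1},Z)^2\le CAq_n.
\end{equation}
We count these steps according to the size of $q_n$.
\begin{itemize}
\item At most $\cN(\Omega,1/A)\le CA^{d/\nu}$ of them have $q_n\ge1/A$.
\item The range $\eta_0\le q_n<1/A$ is covered by $C\log N$ intervals $[\eta,2\eta)$ with
$\eta=2^{-i}/A\ge\eta_0/2$ and $i\ge1$. By \eqref{eq:near} and \eqref{eq:packing}, the
number of steps in such an interval is at most
\[
 C\big((A\eta)^{d/2}\eta^{-d/\nu}+\log N\big)
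 =C\big(A^{d/\nu}2^{-id(1/2-1/\nu)}+\log N\big).
\]
Because $\nu>2$, the total is at most $CA^{d/\nu}+C\log^2N$.
\item If $\eta_{l+1}\le q_n<\eta_l$, then $x_{n+1}\in S_l$ by \eqref{eq:near}. By
\eqref{eq:fine}, at most $C\log N$ steps have $\eta_{l_*}\le q_n<\eta_0$.
\item Suppose that $q_n<\eta_{l_*}\le\e^{-4L}$. From
$E_n\le(y_n-f(x_{n+1}))_++Cq_n$ and \eqref{eq:contra} we get
$f(x_{n+1})\le y_n-\e^{-L}/2$. By \eqref{eq:near}, the point $x_{n+1}$ lies in a ball of
radius $C\sqrt A\,\e^{-2L}$ about a point of $Z$. As $A\le\sqrt L$, the oscillation of $f$ on
this ball is less than $\e^{-L}/2$. So each ball accounts for at most one step, and there
are at most $|Z|$ of them.
\end{itemize}
Altogether there are at most $C\varepsilon_0^{d/(2\nu)}N+C\log^2N$ informed steps. Fix
$\varepsilon_0$ so that this is at most $N/2$ for large $N$.

The misinformed steps $n_1<\cdots<n_J$ in $[N,2N)$ then number $J\ge N/2$. Let $z_j$, $u_j$,
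and $\delta_j$ be as in Lemma~\ref{lem:twostep}. By \eqref{eq:twostep},
\eqref{eq:misinformed}, and \eqref{eq:contra}, we have for $j\ge3$
\begin{equation}\label{eq:key}
 G(z_j)^2\le CN^{2b}(\delta_j+N^{-b})(u_{j-1}+u_j)\qquad\text{and}\qquad
 \max\{u_{j-1},u_j\}\ge c\,\e^{-L}\ge\eta_{l_*}.
\end{equation}
Call an index $j\ge2$ \emph{coarse} if $u_j\ge\eta_0$ and \emph{fine} otherwise.

\medskip\noindent\emph{Step 3: Coarse indices are rare.}
Because $b(d-1)<\nu$, we can fix $\kappa\in(0,1/2)$ with $(b+\kappa)(d-1)/\nu\le1-\kappa$. We
claim that
\begin{equation}\label{eq:coarse}
 \#\{j:j\text{ is coarse}\}\le CN^{1-\kappa}\log^3N.
\end{equation}
Let $I$ be the set of coarse $j\ge3$ with $u_{j-1}\le2u_j$. If $j\ge3$ is coarse and not in
$I$, then $j-1$ is coarse and $u_{j-1}>2u_j$. Since the $u_j$ are bounded, every coarse index
lies within $C\log N$ of $I\cup\{2\}$. It thus suffices to show that
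$|I|\le CN^{1-\kappa}\log^2N$.

By Lemma~\ref{lem:twostep} with $\varepsilon=2\kappa$, the number of $j$ with
$\delta_j>N^{\kappa-b}$ is at most $CN^{(b-\kappa)(2+2\kappa)}\le CN^{1-\kappa}$, because
$b\le1/2$. By \eqref{eq:errorbound}, \eqref{eq:parity}, and \eqref{eq:packing}, at most
$C\log N$ coarse indices have $G(z_j)<\eta_0$. The other indices in $I$ fall into $C\log N$
classes of the form $G(z_j)\in[\Gamma,2\Gamma)$ with $\eta_0\le\Gamma\le1$. By \eqref{eq:key},
the indices in such a class satisfy
\[
 u_j\ge\eta\defeq c\,\Gamma^2N^{-b-\kappa}.
\]
Their points lie within $C\Gamma$ of $Z$ and are therefore covered by a bounded number of balls
of radius $\Gamma/(8M)$. Let $U$ be the intersection of $\Omega$ with one of these balls, and let
$j^*$ be the last index of the class with $z_{j^*}\in U$.

The function $g\defeq f-s_{n_{j^*}}$ vanishes at $z_j$ for all $j<j^*$. Since step $n_{j^*}$ is
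misinformed, the vector $v\defeq\nabla g(z_{j^*})$ has $\|v\|\ge\Gamma/2$. On the convex set $U$ we
have $\|\nabla g-v\|\le\Gamma/4\le\|v\|/2$. Any two points $z,z'$ of $S\defeq\{x\in U:g(x)=0\}$
thus satisfy
\[
 |v^\T(z-z')|\le\tfrac12\|v\|\,\|z-z'\|.
\]
So the orthogonal projection onto the hyperplane $v^\perp$ reduces distances in $S$ by a factor of
at most two. Consequently $S$ can be covered by $C(1+\Gamma/R)^{d-1}$ balls of any radius $R>0$.
Take $R=\eta^{1/\nu}$. Then $\Gamma/R\le C\Gamma^{1-2/\nu}N^{(b+\kappa)/\nu}\le CN^{(b+\kappa)/\nu}$ and
$\log(2+1/R)\le C\log N$, so that \eqref{eq:packing} gives
\[
 \cN(S,\eta)\le CN^{(b+\kappa)(d-1)/\nu}\log N\le CN^{1-\kappa}\log N.
\]
By \eqref{eq:parity}, at most $1+2\cN(S,\eta)$ indices of the class have $z_j\in U$. Summing over
the balls and the classes proves \eqref{eq:coarse}.

\medskip\noindent\emph{Step 4: Blocks of fine indices are short.}
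Consider a block of consecutive fine indices. Each has a level $l(j)\ge0$, defined by
$\eta_{l(j)+1}\le u_j<\eta_{l(j)}$. Let $I'$ consist of the indices $j$ of the block, other than
the first, for which $l(j)\le l(j-1)$. By \eqref{eq:key}, at least one of any two consecutive
indices has level less than $l_*$. Hence $l(j)<l_*$ for $j\in I'$. Moreover, for $j\in I'$ both
$u_{j-1}$ and $u_j$ are less than $\eta_{l(j)}$. Then \eqref{eq:errorbound}, \eqref{eq:key}, and
$\delta_j\le B$ give $\dist(z_j,Z)^2\le CN\eta_{l(j)}$, so that $z_j\in S_{l(j)}$. By
\eqref{eq:parity} and \eqref{eq:fine}, $|I'|\le Cl_*$. Between successive elements of $I'$, and
before the first and after the last, the level increases strictly. It can do so at most $l_*+1$
times in a row. The block therefore has length at most $C\log^2N$.

The coarse indices divide the fine ones into blocks, and so \eqref{eq:coarse} yields
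$J\le CN^{1-\kappa}\log^5N$. For large $N$ this contradicts $J\ge N/2$. Thus \eqref{eq:contra} is
false.

\medskip\noindent\emph{Step 5: Conclusion.}
For every large $N$ there is $n\in[N,2N)$ with $E_n\le\exp(-\varepsilon_0N^\gamma)$. This is the upper
bound in \eqref{eq:main-EI}, after a change of constant. Since $\gamma>2b$, Lemma~\ref{lem:EI}(i) gives
\[
 r_{2N}\le r_n\le\exp(CN^{2b}-\varepsilon_0N^\gamma)\le\exp(-\varepsilon_0N^\gamma/2).
\]
Lemma~\ref{lem:EI}(ii) gives $CN^{2b}h_n^{-2\nu}\ge\varepsilon_0N^\gamma$, that is,
$h_{2N}\le h_n\le CN^{-1/d}$. As $r_N$ and $h_N$ are non-increasing, \eqref{eq:main} follows. The lower
bound in \eqref{eq:main-EI} follows from Lemma~\ref{lem:EI}(ii) and $h_n\ge cn^{-1/d}$. The claim about
EGO is the case $b=1/2$, by Proposition~\ref{prop:MLE}.
\end{proof}

\end{document}
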